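\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\def\r{{\mathbb R}}
\def\z{{\mathbb Z}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\T{{\mathbb T}}
\def\M{{\mathbb M}}
\def\ee{\mathrm{e}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\G{{\mathcal G}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.}}

\begin{document}

\centerline{\Large\bf The exact upper limits of the minimum}
\medskip
\centerline{\Large\bf of a branching random walk}
\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Consider a branching random walk in the boundary case, with minimum $\M_n$ at generation $n$ and derivative martingale limit $D_\infty$. Under the standard integrability conditions, we prove that almost surely on survival,
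$$\limsup_{n\to\infty}\Big(\M_n-\tfrac32\log n-\log\log n\Big)=-\log (C^*D_\infty),$$
where $C^*$ is the constant in the left tail of $\M_n$. This corrects and sharpens the law of the iterated logarithm of Hu \cite{H16}, which was stated with the order $\log\log\log n$. We also characterize the nondecreasing upper functions by a series test, and we count the generations at which a given level is exceeded.
\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix a point process $\Theta$ on $\r$. The branching random walk $\{V(u),u\in\T\}$ starts with one particle at the origin. Each particle, independently of the others, has children whose displacements from it form a copy of $\Theta$; there may be infinitely many of them. Here $\T$ is the genealogical tree, and $V(u)$ and $|u|$ are the position and the generation of $u$. We always work in the boundary case,
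\begin{equation}\label{hyp}
\e\Big[\sum_{|u|=1}1\Big]\in(1,\infty],\qquad \e\Big[\sum_{|u|=1}\ee^{-V(u)}\Big]=1,\qquad \e\Big[\sum_{|u|=1}V(u)\ee^{-V(u)}\Big]=0,
\end{equation}
and under the integrability condition
\begin{equation}\label{int}
\e\Big[\sum_{|u|=1}V(u)^2\ee^{-V(u)}\Big]<\infty,\qquad \e\big[\zeta(\log_+\zeta)^2+\widetilde\zeta\log_+\widetilde\zeta\,\big]<\infty,
\end{equation}
where $\zeta:=\sum_{|u|=1}\ee^{-V(u)}$ and $\widetilde\zeta:=\sum_{|u|=1}V(u)^+\ee^{-V(u)}$. Let $\cS$ be the event of survival, $\p^*:=\p(\cdot\,|\,\cS)$, and
$$\M_n:=\min_{|u|=n}V(u),\qquad m_n:=\tfrac32\log n .$$
The derivative martingale $\sum_{|u|=n}V(u)\ee^{-V(u)}$ converges almost surely to a limit $D_\infty$, which is positive on $\cS$ \cite{BK04,A13}. Given the first part of \eqref{int}, the second part is necessary for this positivity \cite{C15}.

We speak of the lattice case if $\Theta$ is almost surely carried by a fixed set $\alpha+d\z$ with $d>0$, and we then take $d$ maximal. The tightness of $\M_n-m_n$ was studied in \cite{ABR,BZ}. In the non-lattice case, A\"{\i}d\'ekon \cite{A13} proved that for some constant $C^*\in(0,\infty)$,
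\begin{equation}\label{law}
\lim_{n\to\infty}\p(\M_n\ge m_n+x)=\e\big[\exp(-C^*D_\infty\ee^x)\big],\qquad x\in\r .
\end{equation}
In the lattice case, $C^*$ will denote the corresponding constant of Chataignier and Luo \cite{CL}; see Fact \ref{F:tail}.

Almost sure results go back to Hu and Shi \cite{HS}, who showed under stronger moment assumptions that $\M_n/\log n$ has lower limit $\frac12$ and upper limit $\frac32$. The lower limits were refined by A\"{\i}d\'ekon and Shi \cite{AS} and then described by an integral test in \cite{H15}. For the upper limits, Theorem 1.1 of Hu \cite{H16} states that
\begin{equation}\label{hu}
\limsup_{n\to\infty}\frac{\M_n-m_n}{\log\log\log n}=1,\qquad \p^*\mbox{-a.s.},
\end{equation}
under \eqref{hyp}, \eqref{int}, a third moment condition and a non-lattice condition. To our knowledge this is the latest statement on the question, and it is still in use (for instance in the proof of Theorem 1.2 of \cite{F}). We show that the true order is $\log\log n$, and we identify the constant term.

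\begin{theorem}\label{T:lil}
Assume \eqref{hyp} and \eqref{int}. Then $\p^*$-almost surely,
\begin{align*}
\limsup_{n\to\infty}\big(\M_n-m_n-\log\log n\big)&=-\log(C^*D_\infty),\\
\lim_{n\to\infty}\Big(\max_{1\le k\le n}(\M_k-m_k)-\log\log n\Big)&=-\log(C^*D_\infty).
\end{align*}
In particular, $\limsup_{n\to\infty}(\M_n-m_n)/\log\log n=1$.
\end{theorem}

\begin{remark}\rm
Theorem \ref{T:lil} shows that the upper limit in \eqref{hu} is infinite. The lower bound proved in \cite{H16} is valid. The upper bound rests on Lemma 4.5 there (arXiv numbering), according to which $\max_{n\le k\le 2n}\M_k-m_n$ is tight from above under $\p^*$. In the proof of that lemma, a vertex is chosen among those whose subtree survives and has a small derivative martingale. The chosen subtree therefore has the law {\it conditioned} on this event, but the next estimate uses the unconditioned law, so a division by the small probability of the event is missing. The lemma itself fails, by Theorem \ref{T:freq}(ii) below. Our proofs do not depend on it.
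\end{remark}

The next result is the counterpart, for the upper limits, of the integral test in \cite{H15}.

\begin{theorem}\label{T:test}
Assume \eqref{hyp} and \eqref{int}. Let $f$ be a deterministic nondecreasing function. Then $\p^*$-almost surely,
$$\M_n\ge m_n+f(n)\ \mbox{ infinitely often}\quad\Longleftrightarrow\quad\sum_{n\ge1}\exp\big(-C^*D_\infty\,\ee^{f(n)}\big)=\infty .$$
\end{theorem}

The series is random, and there is no zero--one law for functions such as $f(n)=\log\log n+c$. We can also count the exceptional generations. Put
$$R_n(x):=\#\{1\le k\le n:\ \M_k\ge m_k+x\}.$$

\begin{theorem}\label{T:freq}
Assume \eqref{hyp} and \eqref{int}. The following holds $\p^*$-almost surely.

(i) For every $\theta\in(0,1)$, as $n\to\infty$,
$$R_n\Big(\log\log n+\log\frac{\theta}{C^*D_\infty}\Big)=n^{1-\theta+o(1)}.$$

(ii) In the non-lattice case, $R_n(x)/n\to\exp(-C^*D_\infty\ee^x)$ for every $x\in\r$.
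\end{theorem}

For branching Brownian motion, (ii) is the ergodic theorem conjectured by Lalley and Sellke \cite{LS} and proved by Arguin, Bovier and Kistler \cite{ABK}. Flath \cite{F} shortened that proof and closed a gap in it. We borrow the general plan of \cite{ABK,F}: condition on the early history, and use the fact that extremal particles at distant times have branched early. The main new ingredient is a bound on the correlations in {\it relative} terms (Corollary \ref{C:cor}). It remains useful for events of probability $n^{-\theta}$, and it requires only \eqref{int}.

The order $\log\log n$ can be explained as follows. Given the early history, the event $\{\M_k\ge m_k+x\}$ has probability about $\exp(-C^*D_\infty\ee^x)$. Testing one generation in each dyadic block, as in the lower bound of \cite{H16}, gives about $\log n$ trials up to time $n$, hence the level $\log\log\log n$. However, two generations are already almost independent when their distance is a large power of $\log n$. There are thus $n^{1-o(1)}$ trials, and the critical level solves $C^*D_\infty\ee^x=\log n$.

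Section \ref{S:2} gathers the estimates we need. Section \ref{S:3} computes the conditional probability of $\{\M_k\ge m_k+x\}$, and Section \ref{S:4} treats two generations at once. The three theorems are proved in Section \ref{S:5}. The preprint \cite{CL} is used only in the lattice case.

Conditions \eqref{hyp} and \eqref{int} are in force from now on. The letters $c,C$ denote positive constants which depend only on the law of $\Theta$ and may change from line to line. As usual, $\min\emptyset=\infty$, $\sum_\emptyset=0$ and $\prod_\emptyset=1$.

\section{Preliminaries}\label{S:2}

We write $u_i$ for the ancestor of $u$ in generation $i$, and $v\ge u$ if $v$ is $u$ or a descendant of $u$. Under $\p_b$ the initial particle is at $b$.

\subsection{The associated random walk}

There is a centered random walk $(S_n)$, with finite positive variance and started from $b$ under $\p_b$, such that for all measurable $F\ge0$,
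\begin{equation}\label{many}
\e_b\Big[\sum_{|u|=n}F(V(u_0),\dots,V(u_n))\Big]=\e_b\big[\ee^{S_n-b}F(S_0,\dots,S_n)\big].
\end{equation}
This is the many-to-one formula; see \cite{Shi}. Applied at the first passage below $-a$, it gives
\begin{equation}\label{inf}
\p_b\Big(\inf_{u\in\T}V(u)<-a\Big)\le\ee^{-a-b}.
\end{equation}
Put $\underline S_j:=\min_{0\le i\le j}S_i$ and $I_h:=[h,h+1)$.

\begin{lemma}\label{L:rw}
For $b\ge0$ and integers $h\ge0$, $j\ge1$,
\begin{align}
\p_b(S_j\in I_h,\ \underline S_j\ge0)&\le C(1+b)(1+h)\,j^{-3/2},\label{local}\\
\sum_{i\ge0}\p_b(S_i\in I_h,\ \underline S_i\ge0)&\le C\,(1+\min(b,h)).\label{green}
\end{align}
For all large integers $r$, all $b\in\r$ and $n\ge1$,
\begin{equation}\label{strip}
\p_b\Big(\max_{0\le i\le n}|S_i|\le r\Big)\le C\ee^{-cn/r^2}.
\end{equation}
\end{lemma}

\proofof{Lemma \ref{L:rw}} These estimates are classical. For \eqref{local} see \cite{AS}. For \eqref{green}, cut the path at the first time it attains its minimum. By duality the sum equals $\int_{[0,b]}U_+(I_h-b+y)\,U_-(dy)$, where $U_+$ and $U_-$ are the renewal measures of the weak ascending ladder heights and of the absolute values of the strict descending ones. Both are carried by $[0,\infty)$ and give mass at most $C(1+\ell)$ to any interval of length $\ell$. Only $y\in[(b-h-1)^+,b]$ contributes, whence \eqref{green}. Finally, $\p(|S_{r^2}|>2r)\ge c$ for large $r$ by the central limit theorem, and \eqref{strip} follows by cutting time into blocks of length $r^2$. $\Box$

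\subsection{Stopping lines}

As in \cite{A13,H16}, we use the first passage lines
$$\cL_r:=\{u\in\T:\ V(u)>r,\ V(u_i)\le r\mbox{ for all }i<|u|\},\qquad r\ge1 .$$
Let $\G_r$ be the $\sigma$-field generated by the particles with no strict ancestor in $\cL_r$, together with their positions. Given $\G_r$, the subtrees rooted at the particles $u\in\cL_r$ are independent branching random walks started from $V(u)$. Set $w(u):=V(u)\ee^{-V(u)}$. By Biggins and Kyprianou \cite{BK04} (see also \cite[Section 5]{A13}),
\begin{equation}\label{DL}
D_{\cL_r}:=\sum_{u\in\cL_r}w(u)\longrightarrow D_\infty\quad\mbox{a.s. as }r\to\infty .
\end{equation}
We also recall the identity in law
\begin{equation}\label{cascade}
D_\infty\stackrel{\rm law}{=}\sum_{|u|=n}\ee^{-V(u)}D^{(u)}_\infty ,
\end{equation}
where the $D^{(u)}_\infty$ are independent copies of $D_\infty$, independent of the first $n$ generations.

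For an integer $r$, let $E_r\in\G_r$ be the event that no particle $u$ of generation $r^4$ satisfies $\max_{i\le r^4}V(u_i)\le r$. On $E_r$, the line $\cL_r$ lies within the first $r^4$ generations, and every later particle descends from exactly one of its members. Part (i) of the next lemma is a crude form of \cite[Lemma 4.1]{H16}.

\begin{lemma}\label{L:line}
(i) For all large integers $r$, all $b\in\r$ and $n\ge r^4/2$,
$$\p_b\Big(\exists\,|u|=n:\ \max_{0\le i\le n}V(u_i)\le r\Big)\le C\ee^{-b-r}.$$
In particular, almost surely $E_r$ holds for all large $r$.

(ii) Almost surely, $\sum_{u\in\cL_r}w(u)1_{(V(u)>2r)}\to0$ as $r\to\infty$ along the powers of $2$.
\end{lemma}

\proofof{Lemma \ref{L:line}} (i) By \eqref{inf}, \eqref{many} and \eqref{strip}, the probability is at most $\ee^{-b-r}+C\ee^{r-b-cr^2/2}$.

(ii) Fix an integer $a\ge1$ and keep only the particles whose ancestors all lie in $[-a,\infty)$. By \eqref{many} and \eqref{green}, the restricted sum has expectation at most
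$$\sum_{j\ge0}\p\big(S_i\in[-a,r],\ \forall i\le j\big)\,\e\big[(r+S_1)1_{(S_1>r)}\big]\le C(1+a)(1+a+r)\,\e\big[S_11_{(S_1>r)}\big].$$
This is summable over the powers of $2$ because $\e[S_1^2]<\infty$. So the restricted sum tends to $0$ almost surely. Let $a\to\infty$ and use \eqref{inf}. $\Box$

\subsection{The left tail of the minimum}

\begin{fact}\label{F:tail}
(a) {\rm(Mallein \cite[Lemma 4.2]{M})} For all $n\ge1$ and $z\ge0$,
$$\p(\M_n<m_n-z)\le C(1+z)\ee^{-z}.$$

(b) {\rm(A\"{\i}d\'ekon \cite[Proposition 4.1]{A13})} In the non-lattice case, with $C^*$ as in \eqref{law}, for each $\varepsilon>0$ there is $A>0$ such that for all large $n$ and all $z\in[A,m_n-A]$,
$$\big|z^{-1}\ee^{z}\,\p(\M_n<m_n-z)-C^*\big|\le\varepsilon .$$

(c) {\rm(Chataignier and Luo \cite[Theorem 1.1(ii)]{CL})} In the lattice case there is a constant $C^*\in(0,\infty)$ such that, as $n\to\infty$,
$$\p(\M_n<m_n-z)=(C^*+o(1))\,z\ee^{-z},$$
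uniformly over $z\in[\log n,n^{1/3}]$ with $m_n-z\in\alpha n+d\z$.
\end{fact}

\section{The conditional probability of a high minimum}\label{S:3}

In the rest of the paper, $\lambda$ tends to infinity along the powers of $2$, and
$$\rho:=\lambda^{20},\qquad K_\lambda:=\z\cap[\ee^{2\lambda},\ee^{4\lambda^2}],\qquad X_\lambda:=\lambda^{-1}\z\cap[-3\log\lambda,3\log\lambda].$$
Inequalities are meant for $\lambda$ large, and terms $o(1)$ are uniform in $k\in K_\lambda$ and $x\in X_\lambda$. We will often bound a conditional probability on an event which belongs to the conditioning $\sigma$-field and holds almost surely for all large $\lambda$. If the bound is deterministic and summable in $\lambda$, the Borel--Cantelli lemma applies.

Let $A(k,x):=\{\M_k\ge m_k+x\}$. In the non-lattice case put $[x]_k:=x$. In the lattice case let $[x]_k$ be the least $x'\ge x$ with $m_k+x'\in\alpha k+d\z$. In both cases $A(k,x)=A(k,[x]_k)$.

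For a particle $v$ with $|v|\le\rho^4$, let $p(v)=p_{k,x}(v)$ be the probability, given its position, that $v$ has a descendant in generation $k$ strictly below $m_k+x$. Put $p(v):=0$ if $|v|>\rho^4$. In the first case,
\begin{equation}\label{pv}
p(v)=\p(\M_r<m_r-z)\quad\mbox{evaluated at}\quad r=k-|v|,\quad z=V(v)-[x]_k-(m_k-m_r).
\end{equation}
Here $m_k-m_r=o(1)$ uniformly in $v$. Fact \ref{F:tail}(a) therefore gives
\begin{equation}\label{pup}
p(v)\le C\ee^xw(v)\qquad\mbox{whenever }V(v)>\lambda .
\end{equation}

\begin{proposition}\label{P:cond}
Almost surely,
\begin{equation}\label{Lambda}
\Lambda(k,x):=\sum_{v\in\cL_\rho}p(v)=(C^*D_\infty+o(1))\,\ee^{[x]_k}.
\end{equation}
Consequently, almost surely on $\cS$,
\begin{equation}\label{cond}
\p\big(A(k,x)\,\big|\,\G_\rho\big)=\exp\big(-(1+o(1))\,C^*D_\infty\,\ee^{[x]_k}\big).
\end{equation}
\end{proposition}

A Brownian analogue of \eqref{cond} appears in \cite{ABK} for fixed $x$ and in \cite{F} for growing $x$. On $E_\rho$, the left side of \eqref{cond} equals $\prod_{v\in\cL_\rho}(1-p(v))$, and $\sup_{v\in\cL_\rho}p(v)\le C\lambda^3\rho\ee^{-\rho}$ by \eqref{pup}. So it suffices to prove \eqref{Lambda}.

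\subsection{Proof of Proposition \ref{P:cond}: the lattice case}

Suppose that $E_\rho$ holds, and let $v\in\cL_\rho$ with $V(v)\le2\rho$. In \eqref{pv} we have $m_r-z\in\alpha r+d\z$, $z/V(v)=1+o(1)$ and $z\in[\rho/2,3\rho]\subset[\log r,r^{1/3}]$. By Fact \ref{F:tail}(c), $p(v)=(C^*+o(1))\ee^{[x]_k}w(v)$ uniformly in such $v$. The other particles of $\cL_\rho$ contribute $o(\ee^x)$, by \eqref{pup} and Lemma \ref{L:line}(ii). Now use \eqref{DL} and Lemma \ref{L:line}(ii) again. $\Box$

\subsection{Proof of Proposition \ref{P:cond}: the non-lattice case}

The same argument would work with the non-lattice part of \cite{CL}. We give a proof from Fact \ref{F:tail}(b) instead, so that this case relies only on refereed results. Fact \ref{F:tail}(b) applies on the lower line $\cL_\lambda$, and we transfer the information to $\cL_\rho$. Put
$$t:=\lambda^{-6},\qquad \Delta(u):=\sum_{v\in\cL_\rho,\,v\ge u}w(v)\quad(u\in\cL_\lambda).$$
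Then $\sum_{u\in\cL_\lambda}\Delta(u)=D_{\cL_\rho}$. We first show that this sum is carried by its small terms.

\begin{lemma}\label{L:small}
In the non-lattice case, almost surely,
\begin{align}
\sum_{u\in\cL_\lambda}\Delta(u)1_{(\Delta(u)>t)}&\longrightarrow0,\label{small1}\\
\sum_{u\in\cL_\lambda}\e\big[\min(\Delta(u),\lambda^3)1_{(\Delta(u)>t)}\,\big|\,\G_\lambda\big]&\longrightarrow0.\label{small2}
\end{align}
\end{lemma}

\proofof{Lemma \ref{L:small}} Let $\varphi(s):=\e[\ee^{-sD_\infty}]$. Comparing \eqref{law} with Fact \ref{F:tail}(b) shows that $1-\varphi(s)\sim s\log(1/s)$ as $s\to0$. Hence, uniformly in $b>\lambda$ and $s\in[\lambda^{-3},\lambda^6]$,
\begin{equation}\label{phi}
1-\varphi(s\ee^{-b})\sim-\log\varphi(s\ee^{-b})\sim s\,b\,\ee^{-b}.
\end{equation}
By \eqref{cascade}, the product of the $\varphi(s\ee^{-V(v)})$ over the particles $v\in\cL_\rho$ with $|v|\le n$ and the particles of generation $n$ whose path has not exceeded $\rho$ is a bounded martingale in $n$, under any $\p_b$. It is eventually constant, by Lemma \ref{L:line}(i) with $r\to\infty$. Thus for $u\in\cL_\lambda$,
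$$\varphi(s\ee^{-V(u)})=\e\Big[\prod_{v\in\cL_\rho,\,v\ge u}\varphi(s\ee^{-V(v)})\,\Big|\,\G_\lambda\Big].$$
Let $\psi_s(y):=(1-\ee^{-sy})/s$. By concavity, multiplying $y$ by $1\pm\varepsilon$ changes $\psi_s(y)$ by a factor in $[1-\varepsilon,1+\varepsilon]$. Applying \eqref{phi} to both sides of the last identity, we get
\begin{equation}\label{psi}
\e\big[\psi_s(\Delta(u))\,\big|\,\G_\lambda\big]=(1+o(1))\,w(u),
\end{equation}
uniformly in $u\in\cL_\lambda$ and $s\in[\lambda^{-3},\lambda^6]$.

Given $\G_\lambda$, the variables $\psi_{1/t}(\Delta(u))$ are independent and lie in $[0,t]$, so their sum has variance at most $2tD_{\cL_\lambda}$. On $\{D_{\cL_\lambda}\le\lambda\}$, this sum deviates from its conditional mean by more than $1/\lambda$ with conditional probability at most $2\lambda^{-3}$. By \eqref{psi} and \eqref{DL}, it tends to $D_\infty$ almost surely. So does $\sum_u\Delta(u)$. Since $y-\psi_{1/t}(y)\ge\ee^{-1}y\,1_{(y>t)}$ for all $y\ge0$, we obtain \eqref{small1}.

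Next, $\psi_s(y)$ is nonincreasing in $s$, and
$$\psi_{\lambda^{-3}}(y)-\psi_{1/t}(y)\ge\tfrac14\min(y,\lambda^3)\,1_{(y>t)},\qquad y\ge0,$$
as one checks separately for $t<y\le1$ and for $y>1$. So \eqref{small2} follows from \eqref{psi} at $s=\lambda^{-3}$ and $s=1/t$. $\Box$

\medskip
We now prove \eqref{Lambda}, working on the event $E_\lambda\cap\{D_{\cL_\lambda}\le\lambda\}\in\G_\lambda$. If $u\in\cL_\lambda$ and $V(u)\le2\lambda$, the parameters of \eqref{pv} for $u$ satisfy $\lambda/2\le z\le 5\lambda/2$, $m_r\ge3\lambda-1$ and $z/V(u)=1+o(1)$. So Fact \ref{F:tail}(b) applies. With \eqref{pup}, Lemma \ref{L:line}(ii) and \eqref{DL}, it gives
\begin{equation}\label{lowline}
\sum_{u\in\cL_\lambda}p(u)=(C^*D_\infty+o(1))\,\ee^x\qquad\mbox{a.s.}
\end{equation}
For $u\in\cL_\lambda$ define
$$\Lambda_u:=\sum_{v\in\cL_\rho,\,v\ge u}p(v),\qquad \Lambda'_u:=\Lambda_u1_{(\Delta(u)\le t)},\qquad \Pi_u:=1-\prod_{v\in\cL_\rho,\,v\ge u}(1-p(v)).$$
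A descendant of $u$ in generation $k$ either descends from some $v\in\cL_\rho$ with $|v|\le\rho^4$, or its path does not exceed $\rho$ up to generation $\rho^4$. As $|u|\le\lambda^4\le\rho^4/2$, Lemma \ref{L:line}(i) yields
\begin{equation}\label{Pi}
0\le p(u)-\e[\Pi_u\,|\,\G_\lambda]\le C\ee^{-V(u)-\rho}.
\end{equation}
We have $1-\ee^{-\Lambda_u}\le\Pi_u\le\Lambda_u\le C\ee^x\Delta(u)$ by \eqref{pup}. In particular $\Lambda_u'\le C\lambda^{-3}$, so that
$$\Lambda'_u=(1+o(1))\,\Pi_u1_{(\Delta(u)\le t)}$$
uniformly. Also $\Pi_u\le C\ee^x\min(\Delta(u),\lambda^3)$, because $\Pi_u\le1\le\ee^x\lambda^3$. Combining these bounds with \eqref{small2}, \eqref{lowline} and \eqref{Pi}, we find
\begin{equation}\label{mean}
\sum_{u\in\cL_\lambda}\e[\Lambda'_u\,|\,\G_\lambda]=(C^*D_\infty+o(1))\,\ee^x\qquad\mbox{a.s.}
\end{equation}

Given $\G_\lambda$, the variables $\ee^{-x}\Lambda'_u$ are independent and lie in $[0,Ct]$. Their means add up to at most $2\ee^{-x}\sum_up(u)\le C\lambda$. By Bernstein's inequality, their sum deviates from its mean by more than $1/\lambda$ with conditional probability at most $2\ee^{-c\lambda^3}$. There are at most $\ee^{5\lambda^2}$ pairs $(k,x)$. Hence \eqref{mean} also holds with $\sum_u\Lambda'_u$ on the left. Finally,
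$$0\le\Lambda(k,x)-\sum_{u\in\cL_\lambda}\Lambda'_u\le C\ee^x\sum_{u\in\cL_\lambda}\Delta(u)1_{(\Delta(u)>t)}=o(\ee^x)$$
by \eqref{small1}. This proves \eqref{Lambda}. $\Box$

\section{Decorrelation of two generations}\label{S:4}

A particle started at a high position $b$ has a descendant below $m_k+x$ in generation $k$ with probability of order $b\,\ee^{x-b}$. If this is required in two distant generations, the factor $b$ disappears, up to logarithms. For a related unconditional estimate on branching Brownian motion, see \cite[Theorem 1.3]{F}.

\begin{lemma}\label{L:two}
For all $b\ge0$, all integers $1\le k<l$ with $l\ge3$, and $0\le x\le\log l$,
$$\p_b\big(\M_k<m_k+x,\ \M_l<m_l+x\big)\le C(\log l)^4\,\ee^{x-b}\Big(1+\frac{1+b}{\sqrt{l-k}}\Big).$$
\end{lemma}

\proofof{Lemma \ref{L:two}} Put $L:=\log l$, $y_1:=m_k+x$ and $y_2:=m_l+x$, so that $0\le y_1\le y_2\le3L$. Let $g(\beta):=(1+\beta)\ee^{-\beta}1_{(\beta\ge0)}$. Call a particle {\it admissible} if it and all its ancestors lie in $[0,\infty)$. By \eqref{many} and \eqref{local}, there is a constant $C_0\ge1$ such that for $\beta\in\r$, $r\ge0$ and $y\in[0,3L]$,
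\begin{equation}\label{one}
\p_\beta\big(\exists\mbox{ admissible }u:\ |u|=r,\ V(u)<y\big)\le C_0L\,\ee^y(r+1)^{-3/2}g(\beta).
\end{equation}
Define
$$B:=C_0L\ee^{y_2},\qquad B_j:=B\,(l-j)^{-3/2}\quad(0\le j\le k),\qquad\Phi(z):=\min(1,z,Bz^2).$$
Note that $B_j\ge1$ and $\log B\le CL$.

\smallskip
{\it Step 1: the last common ancestor.} By \eqref{inf}, all particles are admissible outside an event of probability at most $\ee^{-b}$. Suppose that there are admissible particles $u'$ and $u''$, in generations $k$ and $l$, below $y_1$ and $y_2$ respectively. Let $v$ be their last common ancestor and $j:=|v|$. Either $j=k$ and $v=u'$, or $j<k$ and $u',u''$ lie in the subtrees of two different children of $v$. We bound the probability that a given admissible particle $v$, at generation $j$ and position $\beta$, is in one of these situations.

If $j=k$, the probability is at most $B_k\,g(\beta)1_{(\beta<y_1)}$ by \eqref{one}.

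If $j<k$, condition on the children of $v$ and let $Z_\beta$ be the sum of $g$ over their positions. By \eqref{one}, the expected number of children leading to a possible $u'$ is at most $BZ_\beta$. For $u''$ it is at most $B_jZ_\beta$. Different children have independent subtrees, so the conditional probability is at most
$$\min\big(1,\ B_jZ_\beta,\ BB_jZ_\beta^2\big)\le B_j\,\Phi(Z_\beta).$$

In both cases the probability is at most $B_j\Psi(h)$ for $\beta\in I_h$, where
$$\Psi(h):=\sup_{\beta\in I_h}\Big(\e[\Phi(Z_\beta)]+g(\beta)1_{(\beta<y_1)}\Big).$$
Summing over $v$ by means of \eqref{many}, we bound the probability in the lemma by
\begin{equation}\label{sum}
\ee^{-b}+\sum_{j=0}^kB_j\sum_{h\ge0}\ee^{h+1-b}\,\Psi(h)\,\p_b(S_j\in I_h,\ \underline S_j\ge0).
\end{equation}

{\it Step 2: a bound on $\Psi$.} We claim that
\begin{equation}\label{Psi}
\sum_{h\ge0}(1+h)\ee^h\,\Psi(h)\le CL^3 .
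\end{equation}
The term $g(\beta)1_{(\beta<y_1)}$ contributes at most $\sum_{h\le3L}(1+h)(2+h)\le CL^3$. For $\beta\in I_h$ we have $Z_\beta\le2\ee^{-h}((1+h)\zeta+\widetilde\zeta)$, where $\zeta,\widetilde\zeta$ are computed from the displacements of the children of $v$. The function $\Phi$ is nondecreasing and $\Phi(2z)\le4\Phi(z)$. Therefore
$$\Phi(Z_\beta)\le16\,\Phi\big((1+h)\ee^{-h}\zeta\big)+16\,\Phi\big(\ee^{-h}\widetilde\zeta\,\big).$$
In view of \eqref{int}, it is enough to show that for $i\in\{0,1\}$ and $\xi>0$,
\begin{equation}\label{det}
\sum_{h\ge0}(1+h)\ee^h\,\Phi\big((1+h)^i\ee^{-h}\xi\big)\le C(1+\log B)^3\,\xi\,(1+\log_+\xi)^{1+i}.
\end{equation}
With $z_h:=(1+h)^i\ee^{-h}\xi$, the left side equals
$$\xi\sum_{h\ge0}(1+h)^{1+i}\min(1/z_h,\,1,\,Bz_h).$$
Since $z_{h+1}/z_h\le2/\ee<1$, we have $\sum_h\min(1/z_h,1,Bz_h)\le C(1+\log B)$. Let $H:=2\log_+(B\xi)$. For $h\le H$,
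$$(1+h)^{1+i}\le4(1+\log B)^2(1+\log_+\xi)^{1+i}.$$
For $h>H$, we have $(1+h)^{1+i}Bz_h\le(1+h)^3\ee^{-h/2}$, which is summable. This proves \eqref{det}, and hence \eqref{Psi}.

\smallskip
{\it Step 3: summation over $j$.} For $j\le l/2$ we have $B_j\le CL\ee^x$. By \eqref{green} and \eqref{Psi}, these $j$ contribute at most $CL^4\ee^{x-b}$ to \eqref{sum}. For $l/2<j\le k$, \eqref{local} gives
$$B_j\,\p_b(S_j\in I_h,\ \underline S_j\ge0)\le CL\ee^x(1+b)(1+h)(l-j)^{-3/2}.$$
As $\sum_{j\le k}(l-j)^{-3/2}\le3(l-k)^{-1/2}$, these $j$ contribute at most $CL^4\ee^{x-b}(1+b)(l-k)^{-1/2}$. $\Box$

\begin{corollary}\label{C:cor}
On the event $\Omega_\lambda:=E_\rho\cap\{D_{\cL_\rho}\le\lambda\}$, for all $x\in X_\lambda$ and $k,l\in K_\lambda$ with $l-k\ge\rho^2$,
$$\p\big(A(k,x)\cap A(l,x)\,\big|\,\G_\rho\big)\le(1+C\lambda^{-8})\,\p\big(A(k,x)\,\big|\,\G_\rho\big)\,\p\big(A(l,x)\,\big|\,\G_\rho\big).$$
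\end{corollary}

\proofof{Corollary \ref{C:cor}} For $v\in\cL_\rho$, write $p(v):=p_{k,x}(v)$ and $p'(v):=p_{l,x}(v)$; both are at most $1/2$. Let $q(v)$ be the conditional probability that the two corresponding events occur together. Apply Lemma \ref{L:two} with $b=V(v)>\rho$, with the generations $k-|v|$ and $l-|v|$, and with $3\log\lambda+1$ in place of $x$. Since $\log l\le4\lambda^2$, we get
$$q(v)\le C\lambda^{11}\ee^{-V(v)}\Big(1+\frac{1+V(v)}\rho\Big)\le C\lambda^{11}\rho^{-1}w(v).$$
Hence $\sum_{v\in\cL_\rho}q(v)\le C\lambda^{-8}$ on $\Omega_\lambda$. By the branching property, the left side in the corollary equals
$$\prod_{v\in\cL_\rho}\big(1-p(v)-p'(v)+q(v)\big)\le\prod_{v\in\cL_\rho}(1-p(v))(1-p'(v))(1+4q(v)).$$
The result follows. $\Box$

\section{Proofs of Theorems \ref{T:lil}, \ref{T:test} and \ref{T:freq}}\label{S:5}

For real $n\in[\ee^{\lambda^2},\ee^{4\lambda^2}]$ and $x\in\r$, set
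$$N_\lambda(n,x):=\sum_{k\in K_\lambda,\,k\le n}1_{A(k,x)},\qquad\mu_\lambda(n,x):=\e\big[N_\lambda(n,x)\,\big|\,\G_\rho\big].$$
We call $(n,x)$ a {\it grid point} if moreover $\log n\in\lambda^{-1}\z$ and $x\in X_\lambda$.

\begin{lemma}\label{L:count}
Almost surely, for all large $\lambda$ and at all grid points, $N_\lambda\le\lambda^6\mu_\lambda$; moreover $|N_\lambda-\mu_\lambda|\le\mu_\lambda/\lambda$ whenever $\mu_\lambda\ge\lambda^{48}$.
\end{lemma}

\proofof{Lemma \ref{L:count}} At a given grid point, the first inequality fails with probability at most $\lambda^{-6}$, by Markov's inequality. On $\Omega_\lambda$, separate the pairs with $|k-l|<\rho^2$ from the others. Corollary \ref{C:cor} then gives
$$\mathrm{Var}(N_\lambda\,|\,\G_\rho)\le2\rho^2\mu_\lambda+C\lambda^{-8}\mu_\lambda^2 .$$
Since $\rho^2=\lambda^{40}$, Chebyshev's inequality shows that on $\Omega_\lambda\cap\{\mu_\lambda\ge\lambda^{48}\}$ the second inequality fails with conditional probability at most $C\lambda^{-6}$. There are at most $\lambda^5$ grid points, $\lambda^{-1}$ is summable over the powers of $2$, and almost surely $\Omega_\lambda$ holds for all large $\lambda$. $\Box$

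\medskip
In the lattice case we need many generations in which the rounding $[x]_k$ is harmless.

\begin{lemma}\label{L:round}
In the lattice case, for each $\varepsilon\in(0,d)$ there is $\delta>0$ such that, for all large $n$ and all $x\in\r$, at least $\delta n$ integers $k\in[\delta n,n]$ satisfy $[x]_k\le x+\varepsilon$.
\end{lemma}

\proofof{Lemma \ref{L:round}} The condition on $k$ reads $m_k+x-\alpha k\in[-\varepsilon,0]+d\z$.

Suppose that $\alpha/d$ is irrational. Choose $q$ so that the points $\alpha i$, $0\le i<q$, meet every arc of length $\varepsilon/2$ in $\r/d\z$. On a window of $q$ consecutive large integers, $m_k$ varies by less than $\varepsilon/2$. So every such window contains a suitable $k$.

Otherwise choose an integer $q\ge1$ with $q\alpha\in d\z$. As the real number $y$ runs over $[\ee^{-2d}n,n]$, the quantity $\frac32\log y+x$ sweeps an interval of length $3d$. Hence it belongs to $[-\varepsilon,0]+d\z$ for all $y$ in some subinterval of length at least $\frac23\varepsilon\ee^{-2d}n$. The multiples of $q$ in this subinterval are suitable. $\Box$

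\medskip
Fix an outcome in $\cS$ for which \eqref{cond} and Lemma \ref{L:count} hold and $s:=C^*D_\infty\in(0,\infty)$. To a large integer $n$ we attach the power of two $\lambda$ with $\lambda^2\le\log n<4\lambda^2$.

Let $(x_n)$ be a sequence bounded below and such that $x_n\le\log\log n+O(1)$. Then $x_n\le2\log\lambda+O(1)$. So there are grid points $(n^-,x^+)$ and $(n^+,x^-)$ with $n^-\le n\le n^+$, $x^-\le x_n\le x^+$, $n^\pm\sim n$ and $x^\pm=x_n+o(1)$. By monotonicity,
\begin{equation}\label{sandwich}
N_\lambda(n^-,x^+)\le N_\lambda(n,x_n)\le N_\lambda(n^+,x^-).
\end{equation}
Moreover,
\begin{equation}\label{RN}
0\le R_n(x_n)-N_\lambda(n,x_n)\le\ee^{2\lambda}=n^{o(1)}.
\end{equation}
For $\theta>0$ put $x_n(\theta):=\log\log n+\log(\theta/s)$. We claim that for $x_n=x_n(\theta)$,
\begin{equation}\label{mu}
\mu_\lambda(n^\pm,x^\mp)=n^{1-\theta+o(1)}.
\end{equation}
The upper bound follows from \eqref{cond} and $[x]_k\ge x$. In the non-lattice case \eqref{cond} also gives the lower bound. In the lattice case, \eqref{cond} and Lemma \ref{L:round} give the lower bound $n^{1-\theta\ee^\varepsilon+o(1)}$, and $\varepsilon$ is arbitrary.

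\proofof{Theorem \ref{T:freq}} Let $\theta<1$. By \eqref{mu}, $\mu_\lambda\ge\lambda^{48}$ at the two grid points for large $n$, so $N_\lambda\sim\mu_\lambda$ there by Lemma \ref{L:count}. Part (i) follows from \eqref{sandwich} and \eqref{RN}. For (ii), take $x_n=x$. Then \eqref{cond} gives $\mu_\lambda(n^\pm,x^\mp)\sim n\exp(-s\ee^x)$, and we conclude in the same way. $\Box$

\proofof{Theorem \ref{T:lil}} Let $\theta>1$. By \eqref{sandwich}, \eqref{mu} and Lemma \ref{L:count},
$$N_\lambda(n,x_n(\theta))\le\lambda^6n^{1-\theta+o(1)}<1$$
for large $n$. Since $n\in K_\lambda$, this forces $\M_n-m_n<x_n(\theta)$ for all large $n$. As $x_n(\theta)$ increases to infinity, $\max_{k\le n}(\M_k-m_k)<x_n(\theta)$ for all large $n$ as well.

Let $\theta<1$. By Theorem \ref{T:freq}(i), $R_n(x_n(\theta))\to\infty$. Hence $\max_{k\le n}(\M_k-m_k)\ge x_n(\theta)$ for all large $n$. Because $x_n(\theta)\ge x_k(\theta)$ for $2\le k\le n$, we also get $\M_k-m_k\ge x_k(\theta)$ for infinitely many $k$. Letting $\theta\to1$ from both sides completes the proof. $\Box$

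\proofof{Theorem \ref{T:test}} We first check that $D_\infty$ has no atom in $(0,\infty)$. It is not constant: otherwise \eqref{cascade} would give $\zeta=1$ a.s., hence $V(u)\ge0$ for $|u|=1$, and \eqref{hyp} would fail. So the largest atom of $D_\infty$ has mass $\kappa<1$. By the Kolmogorov--Rogozin inequality \cite{R}, a sum of $N$ independent variables whose atoms have mass at most $\kappa$ has atoms of mass at most $C(N(1-\kappa))^{-1/2}$. Apply this to \eqref{cascade}, given the first $n$ generations. If $Y_n$ is the size of generation $n$, we get for every $a>0$
$$\p(D_\infty=a)\le C\,\e\big[Y_n^{-1/2}1_{(Y_n>0)}\big].$$
The right side tends to $0$, since almost surely $Y_n\to\infty$ or $Y_n=0$ eventually.

Now let $s_0:=\limsup_{n\to\infty}\ee^{-f(n)}\log n\in[0,\infty]$. This number is deterministic, so $s=C^*D_\infty\ne s_0$ holds $\p^*$-almost surely.

If $s>s_0$, choose $s'\in(s_0,s)$. Then $f(n)\ge\log\log n-\log s'$ for all large $n$. The terms of the series are eventually at most $n^{-s/s'}$, so it converges. By Theorem \ref{T:lil}, $\M_n<m_n+f(n)$ for all large $n$.

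If $s<s_0$, choose $s'\in(s,s_0)$ and put $\theta:=s/s'<1$. Then $f(n)\le x_n(\theta)$ for infinitely many $n$. For such $n$, the monotonicity of $f$ gives
$$\sum_{k\le n}\exp\big(-s\ee^{f(k)}\big)\ge n^{1-\theta},\qquad\#\{k\le n:\ \M_k\ge m_k+f(k)\}\ge R_n(x_n(\theta)).$$
The series therefore diverges, and Theorem \ref{T:freq}(i) shows that $\M_k\ge m_k+f(k)$ infinitely often. $\Box$

\begin{thebibliography}{99}

\bibitem{ABR} Addario-Berry, L. and Reed, B. (2009). Minima in branching random walks. {\it Ann. Probab.} {\bf 37}, 1044--1079.

\bibitem{A13} A\"{\i}d\'ekon, E. (2013). Convergence in law of the minimum of a branching random walk. {\it Ann. Probab.} {\bf 41}, 1362--1426.

\bibitem{AS} A\"{\i}d\'ekon, E. and Shi, Z. (2014). The Seneta--Heyde scaling for the branching random walk. {\it Ann. Probab.} {\bf 42}, 959--993.

\bibitem{ABK} Arguin, L.-P., Bovier, A. and Kistler, N. (2013). An ergodic theorem for the frontier of branching Brownian motion. {\it Electron. J. Probab.} {\bf 18}. arXiv:1201.1701.

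\bibitem{BK04} Biggins, J.D. and Kyprianou, A.E. (2004). Measure change in multitype branching. {\it Adv. Appl. Probab.} {\bf 36}, 544--581.

\bibitem{BZ} Bramson, M. and Zeitouni, O. (2009). Tightness for a family of recursion equations. {\it Ann. Probab.} {\bf 37}, 615--653.

\bibitem{CL} Chataignier, L. and Luo, L. (2026). Upper moderate deviation probabilities for the maximum of a branching random walk. Preprint, arXiv:2601.08766.

\bibitem{C15} Chen, X. (2015). A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. {\it Adv. Appl. Probab.} {\bf 47}, 741--760.

\bibitem{F} Flath, G. (2025). A simpler path to ergodic theorems for the frontier of branching Brownian motion. Preprint, arXiv:2511.15647.

\bibitem{H15} Hu, Y. (2015). The almost sure limits of the minimal position and the additive martingale in a branching random walk. {\it J. Theoret. Probab.} {\bf 28}, 467--487.

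\bibitem{H16} Hu, Y. (2016). How big is the minimum of a branching random walk? {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52}, 233--260. arXiv:1305.6448.

\bibitem{HS} Hu, Y. and Shi, Z. (2009). Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. {\it Ann. Probab.} {\bf 37}, 742--789.

\bibitem{LS} Lalley, S.P. and Sellke, T. (1987). A conditional limit theorem for the frontier of a branching Brownian motion. {\it Ann. Probab.} {\bf 15}, 1052--1061.

\bibitem{M} Mallein, B. (2016). Asymptotic of the maximal displacement in a branching random walk. {\it Graduate J. Math.} {\bf 1}, 92--104. arXiv:1605.08292.

\bibitem{R} Rogozin, B.A. (1961). An estimate for concentration functions. {\it Theory Probab. Appl.} {\bf 6}, 94--97.

\bibitem{Shi} Shi, Z. (2015). {\it Branching Random Walks.} Lecture Notes in Mathematics {\bf 2151}. Springer, Cham.

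\end{thebibliography}
\end{document}
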